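\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\newcommand{\SSS}{\mathcal S}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\title{\bf Blow-up rate and soliton resolution at every point for 1-d semilinear wave equations without scaling invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study blow-up for
$$\partial_t^2u-\partial_x^2u=|u|^{p-1}u\ln^a(2+u^2),\qquad x\in\R,\quad p>1.$$
Hamza and Zaag recently bounded the solution in similarity variables at characteristic points when $a<0$, and left the case $a>0$ open. We prove the bound for every real $a$ and then classify the singularities. At each blow-up point the solution splits into $k\ge1$ solitons with alternating signs, and $k\ge2$ exactly at characteristic points. This gives the limit of the energy and an equivalent of the $L^\infty$ norm in the light cone. Characteristic points are isolated corners of the blow-up curve, the curve is $C^1$ elsewhere, and every $k$ occurs. The results hold for a class of slowly varying factors that contains all powers of $\ln$ and $\ln\ln$.
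\end{abstract}

\section{Introduction}
We describe the singularities of real solutions of
\begin{equation}\label{eq}
\partial_t^2u=\partial_x^2u+f(u),\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1)\in H^1_{loc}(\R)\times L^2_{loc}(\R),
\end{equation}
when $f$ is not homogeneous. The model is
\begin{equation}\label{log}
f(u)=|u|^{p-1}u\ln^a(2+u^2),\qquad p>1,\quad a\in\R .
\end{equation}
More generally, we take $f(u)=|u|^{p-1}uL(u)$, where $p>1$, the function $L\in C^2(\R)$ is even and positive, and $\omega(u)=uL'(u)/L(u)$ satisfies
\begin{equation}\label{H}
|\omega(u)|\le \frac{C}{\ln^{\gamma}(2+|u|)},\qquad |u\omega'(u)|\le\frac{C}{\ln^{1+\gamma}(2+|u|)}\qquad\text{for some }\gamma\in(\tfrac12,1).
\end{equation}
This covers \eqref{log}, the factor $L=\ln^a\ln(10+u^2)$ of \cite{RZ}, and $L=\exp(\pm\ln^b(2+u^2))$ with $0<b<1/2$.

A solution that is not global lives on a maximal domain $D=\{0\le t<T(x)\}$, where $T$ is 1-Lipschitz \cite{Al}. The graph $\Gamma$ of $T$ is the blow-up curve. A point $x_0$ is \emph{non-characteristic} if $T(x)\ge T(x_0)-\delta_0|x-x_0|$ near $x_0$ for some $\delta_0<1$, and \emph{characteristic} otherwise. These points form the sets $\RR$ and $\SSS$, respectively.

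\medskip
For the pure power $L\equiv1$ the picture is complete; see the survey \cite{Z}. Merle and Zaag found the blow-up rate \cite{MZ03} and the profile \cite{MZ07}, and proved that $T$ is $C^1$ on $\RR$ \cite{MZ08}. They then showed that characteristic points carry at least two solitons \cite{MZ12a} and are isolated \cite{MZ12b}. C\^ote and Zaag \cite{CZ} located the solitons precisely and constructed examples with any number of them. Extensions to lower order perturbations of the power are given in \cite{HZ13,HZ19,HS}.

Much less is known when the leading term is not a power. At non-characteristic points, the rate was obtained for \eqref{log} in \cite{HZ20,HZ22} and for the double logarithm in \cite{RZ}; see also \cite{Ha} for the conformal exponent. The only result we know at characteristic points is that of Hamza and Zaag \cite{HZ26}. For \eqref{log} with $a<0$, they bound each term of the energy in similarity variables and prove that the energy has a limit $E_\infty\ge0$. The case $a>0$ is stated there as an open question. Their theorem also leaves undecided the value of $E_\infty$, and whether it can vanish. We settle these questions, and extend the classification known for the pure power to the class \eqref{H}.

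\medskip
Fix $x_0\in\R$ and put
$$y=\frac{x-x_0}{T(x_0)-t},\qquad s=-\ln(T(x_0)-t),\qquad \alpha=\frac2{p-1},\qquad\rho(y)=(1-y^2)^\alpha .$$
For \eqref{log} we follow the normalization of \cite{HZ26}, namely $w_\phi=u/\phi(s)$ with $\phi(s)=e^{\alpha s}s^{-a/(p-1)}$, and we set
\begin{align*}
E_+(s)&=\int_{-1}^1\Big(\tfrac12(\partial_sw_\phi)^2+\tfrac12(1-y^2)(\partial_yw_\phi)^2+\tfrac{p+1}{(p-1)^2}w_\phi^2\Big)\rho\,dy,\\
E_-(s)&=\frac1{s^a}\int_{-1}^1|w_\phi|^{p+1}\ln^a(2+\phi^2w_\phi^2)\rho\,dy,\qquad
\kappa_a=\Big(\frac{2^{1-2a}(p+1)}{(p-1)^{2-a}}\Big)^{\frac1{p-1}}.
\end{align*}
Throughout, $\tau_*$ is a large constant depending only on $f$.

\begin{thm}[Blow-up rate for all $a$]\label{t1}
Let $f$ be given by \eqref{log}, with any $p>1$ and $a\in\R$. Let $u$ be a blow-up solution and $x_0\in\R$.

(i) $E_+(s)+E_-(s)\le K$ for all $s\ge1+\max(\tau_*,-\ln T(x_0))$. If $T(x_0)\le e^{-\tau_*}$, then $K$ depends only on $p$, $a$, $T(x_0)$ and the $H^1\times L^2$ norm of $(u_0,u_1)$ on $\{|x-x_0|<T(x_0)\}$.

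(ii) There is an integer $k$, with $k=1$ if $x_0\in\RR$ and $k\ge2$ if $x_0\in\SSS$, such that as $s\to\infty$
$$E_+(s)\to\frac{p+1}{p-1}E_\infty,\qquad E_-(s)\to\frac{2p+2}{p-1}E_\infty,\qquad E_\infty=k\,\frac{\kappa_a^2}{p-1}\int_{-1}^1\rho\,dy .$$

(iii) There is $c(x_0)>0$ such that, as $t\to T(x_0)$,
$$\sup_{|x-x_0|<T(x_0)-t}|u(x,t)|\sim c(x_0)\,(T(x_0)-t)^{-\frac2{p-1}}\,|\ln(T(x_0)-t)|^{\frac{k-1}2-\frac a{p-1}} .$$
\end{thm}

The remaining statements concern any $f$ satisfying \eqref{H}. For $s\ge\tau_*$, let $\psi(s)$ be the large solution of
\begin{equation}\label{psi}
f(\psi)=e^{2s}\psi,
\end{equation}
and let $w(y,s)=u(x,t)/\psi(s)$. The energy space $\HH$ has the norm $\|(q_1,q_2)\|_\HH^2=\int_{-1}^1(q_1^2+(1-y^2)q_1'^2+q_2^2)\rho\,dy$. The solitons are
$$\kappa(\zeta,y)=\kappa_0(\cosh\zeta-y\sinh\zeta)^{-\alpha},\qquad \zeta\in\R,\qquad\kappa_0^{p-1}=\alpha(\alpha+1).$$
They are those of \cite{MZ07}, where the parameter is $d=-\tanh\zeta$.

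\begin{thm}[Soliton resolution]\label{t2}
Let $u$ be a blow-up solution and $x_0\in\R$. There exist an integer $k=k(x_0)\ge1$, alternating signs $e_i=(-1)^{i-1}e_1$ and reals $z_1,\dots,z_k$ such that, with
\begin{equation}\label{zeta}
\zeta_i(s)=\Big(i-\frac{k+1}2\Big)\frac{p-1}2\ln s+z_i,
\end{equation}
we have, as $s\to\infty$,
\begin{gather}
\Big\|(w,\partial_sw)(s)-\Big(\sum_{i=1}^ke_i\kappa(\zeta_i(s),\cdot),0\Big)\Big\|_\HH\to0,\label{resH}\\
\Big\|w(s)-\sum_{i=1}^ke_i\kappa(\zeta_i(s),\cdot)\Big\|_{L^\infty(-1,1)}=o\big(s^{\frac{k-1}2}\big).\label{resinf}
\end{gather}
Moreover $z_{i+1}-z_i=\frac{p-1}2\ln\frac{c_p}{i(k-i)}$, where $c_p>0$ depends only on $p$.
\end{thm}

\begin{thm}[The blow-up curve]\label{t3}
(i) $x_0\in\RR$ if and only if $k(x_0)=1$.

(ii) $\SSS$ is locally finite, $T$ is $C^1$ on $\RR$, and $T'(x_0)=-\tanh z_1$ there.

(iii) If $x_0\in\SSS$, then as $x\downarrow x_0$
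$$T(x)-T(x_0)+|x-x_0|\sim\frac{2e^{-2z_k}\,|x-x_0|}{\big|\ln|x-x_0|\big|^{(k-1)(p-1)/2}} .$$
The same holds as $x\uparrow x_0$, with $e^{2z_1}$ in place of $e^{-2z_k}$.
\end{thm}

\begin{thm}[Existence]\label{t4}
For every $n\ge1$ there are compactly supported data in $H^1\times L^2$ whose solution blows up with $k(0)=n$.
\end{thm}

\begin{nb}
For $a<0$, item (i) of Theorem \ref{t1} and the existence of the limits in (ii) are due to \cite{HZ26}. For $L\equiv1$, Theorems \ref{t2}--\ref{t4} are due to Merle, Zaag and C\^ote. Our proofs use none of these results. We do not treat $\gamma\le1/2$ in \eqref{H}, and we give no rate of convergence in \eqref{resH}.
\end{nb}

\begin{nb}
The main idea is to slice the light cone by hyperbolas, and to normalize $u$ by $\psi$ evaluated at the hyperbolic time. The equation becomes a small, translation invariant perturbation of the damped Klein--Gordon equation on the line. The logarithmic error in the energy identity is then controlled through $H^1(\R)\subset L^\infty$, whatever its sign. Moreover, a bound on a hyperbola controls $u$ up to the boundary of the cone. Together with the positivity of d'Alembert's kernel, already exploited in \cite{CF}, this leads to short proofs of the geometric statements.
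\end{nb}

\begin{nb}
Several tools are borrowed. The unperturbed damped Klein--Gordon equation was classified for $p>2$ by C\^ote, Martel and Yuan \cite{CMY}, after Feireisl \cite{Fe}. We follow the general plan of \cite{CMY}, including the argument of Cazenave recalled there for bounding the virial. Correcting the energy by a small multiple of the virial, and improving a rough bound in a second pass, come from \cite{HZ20,HZ26}. Lowering the vertex of the cone comes from \cite{AM}. Slowly varying weights appear in \cite{GS}, and the $H^{-1}$ functional of Section \ref{s31} in \cite{HJ}. The proof of Theorem \ref{t4} is in the spirit of the dynamical approach to min-max solutions in \cite{Qu}.
\end{nb}

We write $f_0(z)=|z|^{p-1}z$ and $F(u)=\int_0^uf$. The constants $c,C>0$ depend only on $f$ (and on $k$ or fixed auxiliary parameters, where these appear), while $K$ may depend on the solution. The norm and scalar product of $L^2(\R)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We use $\|v\|_{H^1}^2=\|v'\|^2+\alpha^2\|v\|^2$, and $\langle\cdot,\cdot\rangle_{-1}$ is the dual scalar product on $H^{-1}$.

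Section \ref{s2} constructs a Lyapunov functional and derives uniform bounds. Section \ref{s3} proves the soliton resolution on hyperbolas. The four theorems are deduced in Section \ref{s4}. Estimates that do not involve the dynamics are collected in the Appendix.

\section{A Lyapunov functional in hyperbolic variables}\label{s2}
This section has three parts. We introduce the variables and state Proposition \ref{p21}, then derive two energy inequalities, and finally combine them to prove the proposition.

\subsection{The variables}
Let $P=(x_0,T_0)$ with $0<T_0\le T(x_0)$, and let $\CC(P)=\{t\ge0,\ |x-x_0|<T_0-t\}$. We shall often use the following continuation principle:
\begin{equation}\label{cont}
\text{if $u$ is defined and bounded in $\CC(P)$, then $P\in D$.}
\end{equation}
Indeed, raising the vertex by $\delta$ adds a set of area $O(\delta)$ to the cone. For small $\delta$, d'Alembert's integral equation is solved on this set by contraction in $L^\infty$.

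Define null and hyperbolic coordinates by
$$X=T_0-t+(x-x_0)=e^{-\tau+\xi},\qquad Y=T_0-t-(x-x_0)=e^{-\tau-\xi}.$$
Then $\partial_t^2-\partial_x^2=4\partial_X\partial_Y=e^{2\tau}(\partial_\tau^2-\partial_\xi^2)$ and $dx\,dt=e^{-2\tau}d\xi\,d\tau$. The similarity variables at $P$ are $y=\tanh\xi$ and $s=\tau-\ln\cosh\xi$.

The hyperbolas $\tau=\text{const}$ leave the half-plane $t\ge0$, so we truncate. Choose $t_1\in(0,T_0/2]$ such that $\overline{\CC(P)}\cap\{t\le t_1\}\subset D$. Let $\chi(t)$ be smooth, with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge t_1$. The function $\tilde u=\chi u$ solves \eqref{eq} in $\{X,Y>0\}$ with the additional source
$$h_0=2\chi'\partial_tu+\chi''u+\chi f(u)-f(\chi u)\in L^2(dx\,dt),$$
which is supported in $0\le t\le t_1$. For $\tau\ge\tau_*$ set
$$v=\frac{\tilde u}{\psi(\tau)},\quad\beta=\frac{\psi'}\psi,\quad g(\tau,z)=\frac{f(\psi(\tau)z)}{f(\psi(\tau))},\quad G(\tau,z)=\int_0^zg(\tau,z')dz',\quad h=\frac{e^{-2\tau}h_0}{\psi(\tau)}.$$
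By \eqref{psi},
\begin{equation}\label{KG}
v_{\tau\tau}+2\beta v_\tau-v_{\xi\xi}+(\beta^2+\beta')v=g(\tau,v)+h,\qquad\xi\in\R .
\end{equation}
Lemma \ref{A1} shows that $\beta\to\alpha$ and $g\to f_0$. Both $v$ and $h$ vanish for $e^{|\xi|}\ge2T_0e^\tau$, and $(v,v_\tau)$ is continuous in $\tau$ with values in $H^1\times L^2$.

We call $(u_0,u_1,x_0,T_0)$ a \emph{configuration}. On a compact set of configurations one can use a single $\chi$. For fixed $\tau$, the pair $(v,v_\tau)(\tau)$ then depends continuously on the configuration, because $\{\tau=\text{const},\ t\ge0\}$ is a compact spacelike arc in $D$.

We treat two foliations at once: the curves $\tau=s+\varphi(\xi)$, with $\varphi=0$ (hyperbolas) or $\varphi=\ln\cosh$ (flat slices). We also allow a weight $W=\cosh(\mu\xi)$, with $0\le\mu\le\tau_*^{-1/2}$. Let $\bar v(s,\xi)=v(s+\varphi(\xi),\xi)$. With $\beta$, $G$ and $h$ evaluated on the slice, put
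\begin{align*}
E(s)&=\int\Big(\tfrac12(1-\varphi'^2)\bar v_s^2+\tfrac12\bar v_\xi^2+\tfrac12\beta^2\bar v^2-G\Big)W\,d\xi,&\DD(s)&=\int\bar v_s^2\,W\,d\xi,\\
I(s)&=\int\Big((1-\varphi'^2)\bar v\bar v_s+\varphi'\bar v\bar v_\xi+\beta\bar v^2\Big)W\,d\xi,&Z(s)&=\int h^2\,W\,d\xi,\\
N(s)&=\int\Big((1-\varphi'^2)\bar v_s^2+\bar v_\xi^2+\bar v^2+G\Big)W\,d\xi .
\end{align*}
We add the subscripts $\varphi,\mu$ when needed. Since $G\ge0$, we have $|E|+|I|\le CN$. For $\tau_0\ge\tau_*$, let
$$B=N_{0,0}(\tau_0)+N_{\varphi,\mu}(\tau_0)+\int_{\tau_0}^\infty e^{s-\tau_0}Z_{0,\mu}(s)\,ds .$$
The last term is finite, since $h^2d\xi\,d\tau=e^{-2\tau}\psi^{-2}h_0^2\,dx\,dt$. If $T_0\le e^{-\tau_*}$ and $\tau_0=-\ln T_0$, the first two terms vanish and
\begin{equation}\label{Bsmall}
B\le C\,T_0^2\,\psi(\tau_0)^{-2}\iint h_0^2\,dx\,dt .
\end{equation}

\begin{prop}\label{p21}
Let $T_0<T(x_0)$. There is $K$, depending only on $f$ and on an upper bound for $B$, such that for all $s'\ge s\ge\tau_0$,
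\begin{equation}\label{bounds}
\|v(s)\|_{L^\infty}\le K,\qquad N(s)\le Ke^{C\mu^2s},
\end{equation}
and, when $\mu=0$,
\begin{equation}\label{mono}
E(s')-E(s)+\alpha\int_s^{s'}\DD\le Ks^{1-2\gamma}+C\int_s^{s'}Z .
\end{equation}
\end{prop}

By continuity in $T_0$, the case $\varphi=\mu=0$ extends to $T_0=T(x_0)$, and $K$ is uniform on compact sets of configurations. The same passage to the limit for flat slices is made in Section \ref{s41}.

\subsection{Energy estimates}
Let $T_0<T(x_0)$. The closed cone is then a compact subset of $D$. So $\tilde u$ is bounded and $\tilde u_{XY}\in L^2$, whence $\sup_Y|\tilde u_X|\in L^2(dX)$ and $\sup_X|\tilde u_Y|\in L^2(dY)$. Since $W\psi^{-2}\le K(XY)^{\alpha/2}$ on the support of $v$, we get
\begin{equation}\label{integr}
\iint_{\tau\ge\tau_0}(v^2+v_\tau^2+v_\xi^2+G)W\,d\xi\,d\tau<\infty,\qquad\text{hence}\qquad\liminf_{s\to\infty}N(s)=0 .
\end{equation}
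This qualitative fact also justifies the integrations by parts below, after the usual regularization and cut-off in $\xi$.

For $K_1\in[1,\infty]$ let $\epsilon(s)=\min(s^{-\gamma},K_1s^{-2\gamma})$. We say that $K_1$ is \emph{admissible} if
$$|G_\tau(\tau,v)|\le C\epsilon(\tau)\big(v^2+G(\tau,v)\big)\qquad\text{for }\tau\ge\tau_0,$$
where $C$ is the constant of Lemma \ref{A1}(iii). By that lemma, $K_1=\infty$ is admissible.

\begin{lem}\label{l22}
If $K_1$ is admissible and $q=(p+7)/4$, then
\begin{align}
E'&\le-\alpha\DD+C(\epsilon+\mu^2)N+CZ,\label{dE}\\
I'&\ge cN-qE-C\DD-CZ.\label{dI}
\end{align}
\end{lem}

\begin{proof}
Let $e=\frac12(v_\tau^2+v_\xi^2+\beta^2v^2)-G$. Multiplying \eqref{KG} by $v_\tau$ and by $v$ gives
\begin{align}
\partial_\tau e-\partial_\xi(v_\tau v_\xi)&=-2\beta v_\tau^2+\beta\beta'v^2-\beta'vv_\tau-G_\tau+hv_\tau,\label{loc1}\\
\partial_\tau(vv_\tau+\beta v^2)-\partial_\xi(vv_\xi)&=v_\tau^2-v_\xi^2-\beta^2v^2+vg+hv.\label{loc2}
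\end{align}
In the variables $(s,\xi)$ we have $v_\tau=\bar v_s$ and $v_\xi=\bar v_\xi-\varphi'\bar v_s$, and an expression $\partial_\tau a_1-\partial_\xi a_2$ becomes $\partial_s(a_1+\varphi'a_2)-\partial_\xi a_2$. For \eqref{loc1} and \eqref{loc2}, the quantities $a_1+\varphi'a_2$ are the densities of $E$ and $I$. So $E'$ and $I'$ are the integrals of the right-hand sides against $W$, minus $\int W'v_\tau v_\xi$ and $\int W'vv_\xi$ respectively.

As $|W'|\le\mu W$, the first correction is at most $\mu(\DD+\sqrt{\DD N})$ and the second at most $C\mu(N+\DD)$. Now \eqref{dE} follows from Lemma \ref{A1}(i), the inequality $\epsilon(\tau)\le\epsilon(s)$ and Young's inequality.

For \eqref{dI}, note that $v_\tau^2-v_\xi^2=(1-\varphi'^2)\bar v_s^2-\bar v_\xi^2+2\varphi'\bar v_s\bar v_\xi$. By Lemma \ref{A1}(ii), the right-hand side of \eqref{loc2}, plus $q$ times the density of $E$, is at least
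$$(1-\varphi'^2)\bar v_s^2+\big(\tfrac q2-1\big)(\bar v_\xi^2+\beta^2\bar v^2)+\big(\tfrac{p+3}2-q\big)G-2|\bar v_s\bar v_\xi|-Ce^{-2\tau}\bar v^2-|h\bar v| .$$
Since $2<q<\frac{p+3}2$ and $\tau_*$ is large, Young's inequality gives \eqref{dI}.
\end{proof}

\subsection{Proof of Proposition \ref{p21}}
\noindent\textbf{Step 1: A nonnegative Lyapunov functional.} Let $K_1$ be admissible, and put
$$\eta=C_1(\epsilon+\mu^2),\qquad H=E-\eta I,\qquad\Lambda(s)=\exp\Big(q\int_{\tau_0}^s\eta\Big).$$
We choose first $C_1$ and then $\tau_*$ large, so that $\eta$ is small. Since $|\eta'|\le2\eta/s$ and $E=H+\eta I$, Lemma \ref{l22} gives
$$H'\le q\eta H-\frac\alpha2\DD+CZ+\Big(\frac C{C_1}-c+C\eta+\frac Cs\Big)\eta N\le q\eta H-\frac\alpha2\DD+CZ .$$
Thus $H/\Lambda+C\int_s^\infty Z$ is nonincreasing, with dissipation at least $\frac\alpha2\DD/\Lambda$. By \eqref{integr} it tends to $0$, so it is nonnegative. Consequently
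\begin{equation}\label{lyap}
E\le K\Lambda+C\eta N,\qquad\int_{\tau_0}^\infty\frac{\DD}\Lambda\le K .
\end{equation}

\noindent\textbf{Step 2: Time averages.} Inserting \eqref{lyap} in \eqref{dI}, we get
\begin{equation}\label{dI2}
I'\ge\frac c2N-K\Lambda-C(\DD+Z)\ge c'|I|-K\Lambda-C(\DD+Z).
\end{equation}
We may assume $q\eta\le c'/2$. Integrate $(e^{-c's}I)'$ from $s$ to infinity, using \eqref{integr} and \eqref{lyap}. This gives
$$I(s)\le\int_s^\infty e^{-c'(\sigma-s)}\big(K\Lambda+C\DD+CZ\big)d\sigma\le K\Lambda(s).$$
Integrating $(e^{c's}I)'$ from $\tau_0$ to $s$ gives $I\ge-K\Lambda$. The first inequality in \eqref{dI2} and \eqref{lyap} now yield
\begin{equation}\label{avg}
\int_s^{s+1}(N+\DD)\le K\Lambda(s).
\end{equation}

\noindent\textbf{Step 3: The $L^\infty$ bound.} Take $\varphi=\mu=0$. We apply d'Alembert's formula to $\tilde u_{\tau\tau}-\tilde u_{\xi\xi}=\psi(g+h)$. We start from a time $\tau'\in[\tau-2,\tau-1]$ at which $N(\tau')\le K\Lambda(\tau)$, or from $\tau_0$ if $\tau<\tau_0+2$. Since $|g|\le C(1+G)$, \eqref{avg} gives
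\begin{equation}\label{Linf}
\|v(\tau)\|_{L^\infty}\le K\Lambda(\tau).
\end{equation}
With $K_1=\infty$ we have $\Lambda\le\exp(C\tau^{1-\gamma})$, so $\ln(2+|v|)\le K\tau^{1-\gamma}$. By Lemma \ref{A1}(iii), some finite $K_1$, depending only on $f$ and $B$, is therefore admissible. We now repeat Steps 1 and 2 with this $K_1$. Since $2\gamma>1$, we have $\Lambda\le Ke^{C\mu^2s}$ for all $\varphi$ and $\mu$. In particular \eqref{Linf} becomes $|v|\le K$.

\smallskip
\noindent\textbf{Step 4: Conclusion.} We now have $G\le Kv^2$, and by \eqref{avg}
$$\int\bar v^2(s)\,W\,d\xi\le C\int_s^{s+1}(N+\DD)\le K\Lambda(s).$$
Hence $N\le C|\int GW|+CE\le K\Lambda+C\eta N$, which proves \eqref{bounds}. Integrating \eqref{dE} gives \eqref{mono}. \qed

\section{Soliton resolution on hyperbolas}\label{s3}
In this section $\varphi=\mu=0$, $\tau_0=\tau_*$ and $T_0=T(x_0)$. Put
$$R(v)=-v_{\xi\xi}+\alpha^2v-f_0(v),\qquad E_0(v)=\tfrac12\|v\|_{H^1}^2-\tfrac1{p+1}\int|v|^{p+1}.$$
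The nonzero solutions of $R(v)=0$ in $H^1$ are the translates of $\pm Q$, where $Q=\kappa_0\cosh^{-\alpha}\xi$. We have $Q\sim Ae^{-\alpha|\xi|}$ at infinity, with $A=2^\alpha\kappa_0$, and
$$E_*:=E_0(Q)=\frac{p-1}{2(p+1)}\int Q^{p+1}=\frac{\kappa_0^2}{p-1}\int_{-1}^1\rho\,dy .$$
A \emph{$k$-soliton} is a sum $S=\sum_{i=1}^ke_iQ_i$, where $e_i=\pm1$, $Q_i=Q(\cdot-\zeta_i)$ and $\zeta_1<\dots<\zeta_k$. We write
$$\ell_i=\zeta_{i+1}-\zeta_i,\qquad b_i=e^{-\alpha\ell_i},\qquad b_0=b_k=0,\qquad J=\sum_ib_i .$$

\begin{prop}\label{p31}
There are $k\ge1$, signs $e_i$ and reals $z_i$ as in Theorem \ref{t2} such that, with $\zeta_i$ given by \eqref{zeta},
\begin{equation}\label{res}
\Big\|v(\tau)-\sum_{i=1}^ke_iQ(\cdot-\zeta_i(\tau))\Big\|_{H^1}+\|v_\tau(\tau)\|\to0,\qquad E(\tau)\to kE_*\qquad(\tau\to\infty).
\end{equation}
On any compact set of configurations with $T_0=T(x_0)$ on which $k$ is constant, $e_1$ is continuous. If $k=1$, so is $z_1$.
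\end{prop}

We first decompose $v$, then exclude $k=0$, and finally determine the motion of the centers.

\subsection{Decomposition}\label{s31}
By \eqref{bounds} and \eqref{mono}, $E$ has a finite limit $E(\infty)$, and
\begin{equation}\label{mono2}
E(\tau')+\alpha\int_\tau^{\tau'}\DD\le E(\tau)+K\tau^{1-2\gamma}\qquad(\tau'\ge\tau).
\end{equation}
Let $\KK$ be a compact set of configurations on which $E(\infty)$ is constant, for instance a single point. All limits in this subsection are uniform on $\KK$. For $E(\tau)\to E(\infty)$ this is Dini's argument. Given $\delta>0$, each configuration has a time $\tau$ with $E(\tau)+K\tau^{1-2\gamma}<E(\infty)+\delta$. This inequality persists nearby, and \eqref{mono2} propagates the bound to later times. The lower bound $E(\tau)\ge E(\infty)-K\tau^{1-2\gamma}$ also follows from \eqref{mono2}. Hence $\int_\tau^\infty\DD\to0$ uniformly as well.

Write \eqref{KG} as
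\begin{equation}\label{KG2}
v_{\tau\tau}+2\alpha v_\tau+R(v)=\Phi(\tau,v)+h-2(\beta-\alpha)v_\tau,
\end{equation}
where $\Phi(\tau,z)=g(\tau,z)-f_0(z)-(\beta^2+\beta'-\alpha^2)z$. By Lemma \ref{A1}, $\Phi(\tau,0)=0$ and $|\partial_z\Phi|\le K\tau^{-\gamma}$ for bounded $z$. Therefore
\begin{align*}
\frac d{d\tau}\langle R(v),v_\tau\rangle_{-1}&=\|v_\tau\|^2-\langle f_0'(v)v_\tau,v_\tau\rangle_{-1}+\langle R(v),v_{\tau\tau}\rangle_{-1}\\
&\le-\tfrac12\|R(v)\|_{-1}^2+K(\DD+\tau^{-2\gamma}+Z).
\end{align*}
Since $|\langle R(v),v_\tau\rangle_{-1}|\le K\sqrt\DD$, integration between times at which $\DD$ is small shows that
\begin{equation}\label{tail}
\int_\tau^\infty r\to0,\qquad\text{where}\quad r=\DD+\|R(v)\|_{-1}^2+\tau^{-2\gamma}+\sqrt Z .
\end{equation}

Take any $\tau_n\to\infty$ and any sequence in $\KK$, with corresponding functions $v_n$. By \eqref{tail} there are $\sigma_n\in[\tau_n-1,\tau_n]$ at which $r\to0$. By Lemma \ref{A2}(i), along a subsequence, $v_n(\sigma_n)-S_n\to0$ in $H^1$, where the $S_n$ are $k$-solitons with $J\to0$ and $k\ge0$. By Lemma \ref{A1},
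$$E=E_0(v)+\tfrac12\DD+O(\tau^{-\gamma}),$$
so $E(\infty)=kE_*$. In particular $k$ does not depend on the sequence.

Next, $v_n(\tau_n)-v_n(\sigma_n)\to0$ in $L^2$ by \eqref{tail}, hence in $L^\infty$ by the $H^1$ bound. Lemma \ref{A2}(ii) gives $\|v_n(\tau_n)-S_n\|_{H^1}+\|\partial_\tau v_n(\tau_n)\|\to0$. The sequences were arbitrary. So, uniformly on $\KK$, $\|v_\tau\|\to0$ and $v(\tau)$ is asymptotic in $H^1$ to $k$-solitons with $J\to0$.

If $k\ge1$, the implicit function theorem provides, for large $\tau$, $C^1$ centers $\zeta_i(\tau)$ such that
\begin{equation}\label{mod}
v=\sum_ie_iQ_i+\varepsilon,\qquad\langle\varepsilon,Q_i'\rangle=0,\qquad\|\varepsilon\|_{H^1}+J\to0 .
\end{equation}
Well separated $k$-solitons with different sign patterns stay a fixed distance apart. So the signs are constant for large $\tau$, and they depend continuously on the configuration in $\KK$.

\subsection{There is at least one soliton}
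Suppose $k=0$, so that $\|v(\tau)\|_{L^\infty}\to0$. Fix $0<\delta<2/(p+1)$. By Lemma \ref{A1}(ii), $|\psi g(\tau,v)|\le\delta^2|\tilde u|$ for $\tau\ge\tau_1$, with $\tau_1$ large. Also $\iint|\psi h|\,d\xi\,d\tau\le\iint|h_0|\,dx\,dt<\infty$, and $\tilde u_\tau(\tau_1)\in L^1$. D'Alembert's formula in $(\tau,\xi)$ gives
$$\|\tilde u(\tau)\|_{L^\infty}\le K+\delta^2\int_{\tau_1}^\tau(\tau-\sigma)\|\tilde u(\sigma)\|_{L^\infty}d\sigma,$$
hence $\|\tilde u(\tau)\|_{L^\infty}\le Ke^{\delta\tau}$. The support of $\tilde u(\tau)$ has length $O(\tau)$, and $|f(u)|\le C(1+|u|^{p+1})$. Therefore
$$\iint_{\CC(P)}|f(\tilde u)|\,dx\,dt\le K+K\int_{\tau_1}^\infty\tau e^{((p+1)\delta-2)\tau}d\tau<\infty .$$
By d'Alembert's formula in $(x,t)$, $u$ is bounded in $\CC(P)$. This contradicts \eqref{cont}.

\subsection{Motion of the centers}
Let $\theta\in(\frac12,1)$ be given by Lemma \ref{A3}. By that lemma,
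$$\|\varepsilon\|_{H^1}^2\le K(r+J^{2\theta}),\qquad\int Q_iQ_j\le KJ^\theta\quad(i\ne j).$$
Put $\pi_i=\langle v_\tau,e_iQ_i'\rangle$, so that $\pi_i\to0$. Differentiating the orthogonality conditions gives
$$\Big\langle v_\tau+\sum_je_j\zeta_j'Q_j',\,Q_i'\Big\rangle=\zeta_i'\langle\varepsilon,Q_i''\rangle .$$
Hence $|\zeta_i'|\le K\|v_\tau\|$ and $\pi_i=-\|Q'\|^2\zeta_i'+O(r+J^{2\theta})$.

Now test \eqref{KG2} with $e_iQ_i'$. We have $\langle v_{\tau\tau},e_iQ_i'\rangle=\pi_i'+O(\DD)$. The key point is that $\Phi$ does not depend on $\xi$, so that $\langle\Phi(\tau,e_iQ_i),Q_i'\rangle=0$. It follows that
$$|\langle\Phi(\tau,v),Q_i'\rangle|\le K\tau^{-\gamma}(\|\varepsilon\|+J^\theta)\le K(r+J^{2\theta}).$$
The last two terms of \eqref{KG2} contribute $O(r)$. With \eqref{proj}, we obtain
\begin{equation}\label{toda}
\Big(\zeta_i-\frac{\pi_i}{2\alpha\|Q'\|^2}\Big)'=c_1(\sigma_{i-1}b_{i-1}-\sigma_ib_i)+O(r)+O(J^{2\theta}),
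\end{equation}
where $\sigma_i=-e_ie_{i+1}$ and $c_1=\alpha A^2/\|Q'\|^2$.

If $k=1$, then $J=0$. By \eqref{tail} and \eqref{toda}, $\zeta_1$ converges to some $z_1$, uniformly on $\KK$. So $e_1Q(\cdot-z_1)$ is a uniform limit of continuous functions on $\KK$, and $z_1$ is continuous.

Let $k\ge2$, and consider one configuration. Absorb into $\zeta_i$ the term containing $\pi_i$ and the integral from $\tau$ to $\infty$ of the term $O(r)$. This changes $\zeta_i$ by $o(1)$, and $b_i$ by a factor $1+o(1)$. The new centers satisfy
\begin{equation}\label{toda2}
\ell_i'=c_1(2\sigma_ib_i-\sigma_{i-1}b_{i-1}-\sigma_{i+1}b_{i+1})+o(J),\qquad\Big(\sum_i\zeta_i\Big)'=O(J^{2\theta}).
\end{equation}
This is the Toda system of \cite{MZ12a,CZ}. We include a short analysis.

\smallskip
\noindent\emph{Signs.} Since $\ell_i\to\infty$, the function $\Theta(\tau)=\int^\tau J$ tends to infinity. Let $\mathbf M$ be the inverse of the tridiagonal matrix $(-1,2,-1)$ of size $k-1$; all its entries are positive. Integrating \eqref{toda2} gives
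$$(\mathbf M\ell)_i=c_1\sigma_i\int^\tau b_i+o(\Theta).$$
The left-hand sides are positive and comparable to each other. At each time, some $\int^\tau b_i$ is at least $\Theta/k$. Hence all the left-hand sides are at least $c\,\Theta$, and every $\sigma_i$ equals $1$.

\smallskip
\noindent\emph{Distances.} Let $n_i=i(k-i)/2$, so that $2n_i-n_{i-1}-n_{i+1}=1$. Put $a_i=\alpha c_1b_i/n_i$, $a_+=\max a_i$ and $a_-=\min a_i$. Then
$$(\ln a_i)'=-(2n_ia_i-n_{i-1}a_{i-1}-n_{i+1}a_{i+1})+o(a_+).$$
At a maximizing index this gives $(\ln a_+)'\le-(1-o(1))a_+$ almost everywhere, so $\limsup\tau a_+\le1$. At a minimizing index it then gives
$$\tau\big(\ln(\tau a_-)\big)'\ge1-o(1)-\tau a_-,$$
so $\liminf\tau a_-\ge1$. Thus $b_i\sim n_i/(\alpha c_1\tau)$.

Finally, $J^{2\theta}$ is integrable, so $\sum\zeta_i$ converges. Hence $\zeta_i$ agrees with \eqref{zeta} up to $o(1)$, with $c_p=2\alpha c_1$. This proves Proposition \ref{p31}. \qed

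\section{Proof of the theorems}\label{s4}
From now on $\zeta_i$ is given by \eqref{zeta}. We first return to the similarity variables and then study $u$ near the boundary of the cone. The last two subsections deal with the blow-up curve and with existence.

\subsection{Bounds and convergence on flat slices}\label{s41}
\begin{lem}\label{l41}
If $P\in\Gamma$, then $\overline{\CC(P)}\setminus\{P\}\subset D$.
\end{lem}

\begin{proof}
Otherwise the boundary of the cone contains another point $P'\in\Gamma$, say with coordinates $X'>0$ and $Y'=0$. Apply Proposition \ref{p31} at $P'$, and follow the center of its first soliton. We get points of $\CC(P)$ with
$$X\to X',\qquad Y=e^{-\tau'+O(\ln\tau')},\qquad|u|\sim\kappa_0\psi(\tau'),\qquad\tau'\to\infty .$$
Their hyperbolic time relative to $P$ is $\tau=\tau'/2+O(\ln\tau')$. This contradicts the bound $|u|\le K\psi(\tau)$ of \eqref{bounds}.
\end{proof}

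Let $T_0=T(x_0)$, $\varphi=\ln\cosh$ and $\tau_0=\max(\tau_*,-\ln T_0)$. By Lemma \ref{l41}, closed flat slices lie in $D$. So $B$ is finite, and Proposition \ref{p21} passes to the limit $T_0\uparrow T(x_0)$. For a given $s\ge\tau_0$, choose $\mu=s^{-1/2}$ to get
\begin{equation}\label{flat}
\int\big(\bar v_s^2\sech^2\xi+\bar v_\xi^2+\bar v^2\big)e^{|\xi|/\sqrt s}\,d\xi\le K .
\end{equation}
If $T_0\le e^{-\tau_*}$, the local theory gives $t_1$ and bounds $h_0$ in terms of $T_0$ and the norm of the data. By \eqref{Bsmall}, $K$ then has the dependence claimed in Theorem \ref{t1}.

For $s\ge\tau_0+1$ we have $\tilde u=u$. Hence $\bar w:=w\cosh^{-\alpha}\xi$ equals $m\bar v$, where $m=\exp\int_s^{s+\varphi}(\beta-\alpha)$. By Lemma \ref{A1}(i), $|\ln m|\le C|\xi|s^{-\gamma}$ and
\begin{equation}\label{m}
|m-1|+|m_\xi|+|m_s|\le Cs^{\frac12-\gamma}e^{|\xi|/(2\sqrt s)} .
\end{equation}
The map $w\mapsto\bar w$ sends $\kappa(\zeta,\cdot)$ to $Q(\cdot-\zeta)$. The substitution $y=\tanh\xi$ and one integration by parts give
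\begin{equation}\label{iso}
\begin{aligned}
\int_{-1}^1\big(w_s^2+(1-y^2)w_y^2+\alpha(\alpha+1)w^2\big)\rho\,dy&=\int\bar w_s^2\sech^2\xi\,d\xi+\|\bar w\|_{H^1}^2,\\
\int_{-1}^1w\,g(s,w)\rho\,dy&=\int m^2\,\bar v\,g(s+\varphi,\bar v)\,d\xi .
\end{aligned}
\end{equation}
Since $|\bar vg|\le K\bar v^2$, both quantities are bounded, by \eqref{flat} and \eqref{m}.

\medskip
\noindent\emph{Proof of \eqref{resH}.} Let $S(s)=\sum e_iQ(\cdot-\zeta_i(s))$. For $|\xi|\le\sqrt s$ we have $\zeta_i(s+\varphi(\xi))-\zeta_i(s)\to0$. For $|\xi|\ge\sqrt s$ and large $s$, both centers are at distance at least $|\xi|/2$ from $\xi$. So \eqref{res} implies $\|\bar v(s)-S(s)\|_{L^\infty}\to0$.

Next, integrate \eqref{loc1} over $\{s\le\tau\le s+\varphi(\xi)\}$. This is legitimate by Lemma \ref{l41}, as in \eqref{integr}. We get
$$|E_{\varphi,0}(s)-E_{0,0}(s)|\le K\int_s^\infty\big(\DD_{0,0}+\tau^{-2\gamma}+Z_{0,0}\big)d\tau\to0,$$
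so that
\begin{equation}\label{flatlim}
E_{\varphi,0}(s)\to kE_* .
\end{equation}
Lemma \ref{A2}(ii) now gives $\|\bar v-S\|_{H^1}+\|\bar v_s\sech\xi\|\to0$. By \eqref{flat} and \eqref{m}, the same holds for $\bar w$. In view of \eqref{iso}, this is \eqref{resH}. \qed

\medskip
\noindent\emph{Proof of (i) and of the limits in (ii) of Theorem \ref{t1}.} By the above and Lemma \ref{A1}(iv), both quantities in \eqref{iso} tend to $k\int Q^{p+1}=\frac{2p+2}{p-1}kE_*$. For \eqref{log}, relation \eqref{psi} gives
$$\frac\psi\phi\to(2\alpha)^{-\frac a{p-1}}=\frac{\kappa_a}{\kappa_0},\qquad\Big(\frac\psi\phi\Big)'\to0 .$$
Moreover $w_\phi=(\psi/\phi)w$, $\frac{p+1}{(p-1)^2}=\frac12\alpha(\alpha+1)$ and $E_-=(\psi/\phi)^2\int wg(s,w)\rho\,dy$. The bound and the limits follow, with $E_\infty=(\kappa_a/\kappa_0)^2kE_*$. The relation between $k$ and the nature of $x_0$ is Theorem \ref{t3}(i), proved below. \qed

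\subsection{The solution near the boundary of the cone}
By symmetry we only study the side $Y=0$, and we assume $e_k=1$. We regard $u$ as a function of $(X,Y)$. If $(X,Y)\in D$, $X\le X'$, $Y\le Y'$ and the rectangle lies in $\{t\ge0\}$, then
\begin{equation}\label{rect}
u(X,Y)=u(X,Y')+u(X',Y)-u(X',Y')+\frac14\int_X^{X'}\!\!\int_Y^{Y'}f(u).
\end{equation}
We parametrize the path of the last soliton by $X$. For small $X>0$, define $\hat\tau=\hat\tau(X)$ by $X=e^{-\hat\tau+\zeta_k(\hat\tau)}$, and set
$$\lambda(X)=e^{-\hat\tau-\zeta_k(\hat\tau)}=Xe^{-2\zeta_k(\hat\tau)},\qquad\Psi(X)=\psi(\hat\tau).$$
As $X\to0$ we have $X\lambda'/\lambda\to1$ and $X\Psi'/\Psi\to-\alpha$.

\begin{lem}\label{l42}
Let $0<\delta<1$. For small $X>0$, the points $(X,\nu\lambda(X))$ with $-1+\delta\le\nu\le1$ belong to $D$. Moreover, uniformly in such $\nu$,
$$\frac{u(X,\nu\lambda(X))}{\Psi(X)}\to A(1+\nu)^{-\alpha}\qquad\text{as }X\to0 .$$
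\end{lem}

\begin{proof}
\textbf{Step 1: Crossing the boundary.} We show that there are $\nu_0,C_0>0$ such that, for small $X$,
\begin{equation}\label{cross}
(X,Y)\in D\quad\text{and}\quad|u(X,Y)|\le C_0\Psi(X)\qquad\text{whenever }|Y|\le\nu_0\lambda(X).
\end{equation}
Fix a small $\epsilon_0>0$. For $0<\nu<1$, the point $(X,\nu\lambda(X))$ has $\tau=\hat\tau+\frac12|\ln\nu|$ and $\xi=\zeta_k(\hat\tau)+\frac12|\ln\nu|$. So $\xi-\zeta_k(\tau)\ge\frac14|\ln\nu|$ there. By \eqref{res}, there are $\nu_0,X_1>0$ such that
$$|u|\le\epsilon_0\psi(\tau)\qquad\text{for }0<X\le X_1,\quad0<Y\le\nu_0\lambda(X).$$
We also take $X_1$ so small that $\epsilon_0\psi(\tau)\ge1$ on this set. By Lemma \ref{l41}, there is $0<Y_1\le\nu_0\lambda(X_1)$ such that $\{X_1\}\times[-Y_1,Y_1]\subset D$ and $u$ oscillates by at most $1$ on this segment. Put
$$Y^*(X)=\min(Y_1,\nu_0\lambda(X)),\qquad\Psi^*(X)=\psi\big(-\tfrac12\ln(XY^*(X))\big).$$
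The function $Y^*$ is nondecreasing. Also $f(\Psi^*)=\Psi^*/(XY^*)$, and $\Psi^*(X')\le(X/X')^{\alpha/4}\Psi^*(X)$ for $X'\ge X$.

Suppose that $u$ exists and satisfies $|u(X',Y)|\le4\epsilon_0\Psi^*(X')$ for $X\le X'\le X_1$ and $|Y|\le Y^*(X')$. Apply \eqref{rect} with the corner $(X_1,Y^*(X))$, and use Lemma \ref{A1}(ii). For $|Y|\le Y^*(X)$ we get
$$|u(X,Y)|\le\epsilon_0\Psi^*(X)+1+C\epsilon_0^{\frac{p+1}2}\,Y^*(X)\int_X^{X_1}\frac{\Psi^*(X')}{X'Y^*(X')}\,dX'\le3\epsilon_0\Psi^*(X),$$
provided $\epsilon_0$ is small. The assumption holds for $X=X_1$. The past of $(X,Y)$ consists of the rectangle used above and of two compact subsets of $D$. So, by \eqref{cont} and continuity, both the existence and the bound propagate to all $X\in(0,X_1]$. This proves \eqref{cross}.

\smallskip
\noindent\textbf{Step 2: Identifying the limit.} Let $X_n\to0$, and put
$$U_n(X,Y)=\frac{u(X_nX,\lambda(X_n)Y)}{\Psi(X_n)},\qquad U(X,Y)=A(X+Y)^{-\alpha}.$$
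Then $4\partial_X\partial_YU_n=g(\hat\tau(X_n),U_n)$ and $4\partial_X\partial_YU=f_0(U)$. By \eqref{res}, locally uniformly in $\{X,Y>0\}$,
$$U_n\to(XY)^{-\alpha/2}Q\big(\tfrac12\ln(X/Y)\big)=U .$$
Fix a large $M>2/\nu_0$. By \eqref{cross}, for large $n$ the function $U_n$ is defined on $\{M\}\times[-1,1]$, and $|U_n|+U\le C_0'M^{-\alpha}$ there, with $C_0'$ independent of $M$.

Let $\Delta(Y)=\max_{1\le X\le M}|U_n-U|(X,Y)$ for $-1+\delta\le Y\le1$. As long as $\Delta\le M^{-\alpha/2}$, we have
$$|f_0(U_n)-f_0(U)|\le C\big((X+Y)^{-2}+M^{-1}\big)\Delta(Y).$$
Formula \eqref{rect} with the corner $(M,1)$, together with Lemma \ref{A1}(iv), gives
$$\Delta(Y)\le2C_0'M^{-\alpha}+o(1)+\frac C\delta\int_Y^1\Delta\qquad(n\to\infty).$$
By Gronwall's lemma, $\Delta\le e^{2C/\delta}(2C_0'M^{-\alpha}+o(1))$. For large $M$ and $n$, this is less than $M^{-\alpha/2}$. Using \eqref{cont} again, $U_n$ exists and obeys this bound down to $Y=-1+\delta$. Take $X=1$, and let $n\to\infty$ and then $M\to\infty$.
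\end{proof}

\noindent\emph{Proof of \eqref{resinf} and of Theorem \ref{t1}(iii).} We split the flat slice into three parts. Where $\zeta_1(\tau)\le\xi\le\zeta_k(\tau)$, we have $\cosh^\alpha\xi\le Ks^{(k-1)/2}$ and $m\to1$. There \eqref{resinf} follows from $\|\bar v-S\|_{L^\infty}\to0$.

The part $\xi\ge\zeta_k(\tau)$ is $\{0<Y\le\lambda(X)\}$. On it, $X=(1+y)e^{-s}$, $Y=(1-y)e^{-s}$, and $1+y$ is bounded below. Hence
$$\lambda(X)\sim Xe^{-2\zeta_k(s)},\qquad\Psi(X)\sim\psi(s)e^{\alpha\zeta_k(s)}(1+y)^{-\alpha}.$$
Lemma \ref{l42} then reads $w=(1+o(1))\kappa(\zeta_k(s),y)$, uniformly, and the other solitons are $o(\kappa(\zeta_k(s),y))$ there. Since $\sup_y\kappa(\zeta,y)=\kappa_0e^{\alpha|\zeta|}$, this gives \eqref{resinf} on the second part. The third part is symmetric.

It follows that $\sup_y|w|\sim\kappa_0e^{\alpha\max(z_k,-z_1)}s^{(k-1)/2}$, which gives Theorem \ref{t1}(iii). \qed

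\subsection{Proof of Theorem \ref{t3}}
Let $x\downarrow x_0$, and let $(X_x,Y_x)$ be the null coordinates of $(x,T(x))$. Thus
$$-Y_x=T(x)-T(x_0)+(x-x_0)\ge0,\qquad X_x=2(x-x_0)+Y_x\ge0 .$$
We have $X_x>0$, by Lemma \ref{l41} applied at $(x,T(x))$. We claim that
\begin{equation}\label{curve}
-Y_x\sim\lambda(X_x).
\end{equation}
Lemma \ref{l42} gives $\liminf(-Y_x/\lambda(X_x))\ge1$. Suppose that $-Y_x\ge(1+\delta)\lambda(X_x)$ along a sequence. Then $P'=(X_x,-(1+\delta)\lambda(X_x))$ lies in $\overline D$ and tends to $P$, so \eqref{bounds} holds at the vertex $P'$ with a uniform $K$.

Let $X=(1+\delta/2)X_x$ and $-1<\nu<0$. Relative to $P'$, the point $(X,\nu\lambda(X))$ has the null coordinates $\frac\delta2X_x$ and a number in $[\frac\delta4\lambda(X_x),(1+\delta)\lambda(X_x)]$. Hence $|u|\le K_\delta\Psi(X)$ at this point, with $K_\delta$ independent of $\nu$. For $\nu$ close to $-1$, this contradicts Lemma \ref{l42}. So \eqref{curve} holds.

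If $k=1$, then $\lambda(X)=e^{-2z_1}X$, and \eqref{curve} says that the right derivative of $T$ at $x_0$ is $-\tanh z_1$. By reflection, so is the left derivative. Thus $x_0\in\RR$. If $k\ge2$, then
$$\lambda(X)\sim e^{-2z_k}X|\ln X|^{-(k-1)(p-1)/2},\qquad X_x\sim2(x-x_0).$$
This gives the expansion in (iii), the left side following by reflection, and shows that $x_0\in\SSS$. Items (i) and (iii) are proved.

To prove (ii), let $x_0$ be arbitrary, still with $e_k=1$. By Lemma \ref{l42}, there is $X_1$ such that $u(X,0)\ge2$ for $0<X\le X_1$. Choose $Y_1>0$ such that $\{X_1\}\times[-Y_1,0]\subset D$ and $u$ oscillates by at most $1$ on this segment. We claim that
\begin{equation}\label{pos}
u>0\qquad\text{on }D\cap\{0<X\le X_1,\ -Y_1\le Y\le0\}.
\end{equation}
Take $(X,Y)$ in this set, and suppose that $u\le0$ somewhere in $[X,X_1]\times[Y,0]$. Apply \eqref{rect}, with the corner $(X_1,0)$, at an earliest such point. The integrand is nonnegative, so $u\ge1$ at that point. This is a contradiction.

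For $x>x_0$ close to $x_0$ we have $X_x>0>Y_x$. So the set in \eqref{pos} contains all points of $D$ near $(x,T(x))$. If $k(x)\ge2$, the alternating signs in \eqref{res} would force $u$ to take both signs arbitrarily close to $(x,T(x))$. Hence $k(x)=1$. The same argument applies to $x<x_0$.

Thus every real number has a punctured neighborhood contained in $\RR$, and $\SSS$ is locally finite. Finally, $T'=-\tanh z_1$ is continuous on compact subintervals of $\RR$, by Proposition \ref{p31}. \qed

\subsection{Proof of Theorem \ref{t4}}
The maximum of $\sigma\mapsto E_0(\sigma Q)$ is $E_*$. Approximating $Q$ and translating, we find $\theta_1,\dots,\theta_n\in C_c^\infty(\R)$ with disjoint supports, and $M>0$, with the following properties. For $\mathbf c\in\R^n$, the function $\theta_{\mathbf c}=\sum\mathbf c_i\theta_i$ satisfies
\begin{equation}\label{minmax}
E_0(\theta_{\mathbf c})\le(n+\tfrac12)E_*,\qquad\text{and}\qquad E_0(\theta_{\mathbf c})\le-1\quad\text{if }|\mathbf c|=M .
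\end{equation}
Take $x_0=0$, $T_0$ small and $\tau_0=-\ln T_0$. For $|\mathbf c|\le M$, define the data by requiring that $u/\psi(\tau)=\theta_{\mathbf c}(\xi)$ and $\partial_\tau(u/\psi(\tau))=0$ on $\{t=0,\ |x|<T_0\}$, and extend them by zero. They are compactly supported and linear in $\mathbf c$. Let $u_{\mathbf c}$ be the solution and $T_{\mathbf c}\le\infty$ its blow-up function. Put
$$\mathcal A=\{|\mathbf c|\le M:\ T_{\mathbf c}(0)>T_0\},\qquad\mathcal G=\{|\mathbf c|\le M:\ T_{\mathbf c}(0)\ge T_0\}.$$
We set $k(\mathbf c)=0$ on $\mathcal A$. On $\mathcal G\setminus\mathcal A$, we let $k(\mathbf c)\ge1$ be the number of solitons at $x_0=0$.

The function $u_{\mathbf c}(T_0\,\cdot)/\psi(\tau_0)$ solves the wave equation with nonlinearity $g(\tau_0,\cdot)$, and its data are bounded in $H^1\times L^2$ uniformly in $T_0$ and $\mathbf c$. By Lemma \ref{A1}(iv) and the local theory, it stays bounded in $H^1\times L^2$ on a fixed time interval. So we may take $t_1$ to be a fixed multiple of $T_0$. By \eqref{Bsmall}, Proposition \ref{p21} holds for $\mathbf c\in\mathcal G$ with $K$ independent of $T_0$ and $\mathbf c$. In particular the $u_{\mathbf c}$, $\mathbf c\in\mathcal G$, are uniformly bounded on every smaller cone. Hence $\mathcal G$ is closed. The set $\mathcal A$ is relatively open, by continuous dependence.

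Consider the flat energy $E_{\varphi,0}$ of the untruncated function $u_{\mathbf c}/\psi(\tau)$. At $t=0$ it equals $E_0(\theta_{\mathbf c})+o(1)$ as $T_0\to0$. For $0\le t\le t_1$ the local bounds give $N\le K$, so by \eqref{dE} it increases by at most $K\tau_0^{-\gamma}$. Afterwards it increases by at most $K\tau_0^{1-2\gamma}$, by \eqref{mono}. With \eqref{flatlim}, or \eqref{integr} if $\mathbf c\in\mathcal A$, we get
$$k(\mathbf c)E_*\le E_0(\theta_{\mathbf c})+o(1)\qquad\text{uniformly on }\mathcal G .$$
Fix $T_0$ small. By \eqref{minmax}, $k\le n$ on $\mathcal G$, and $\mathcal G$ does not meet the sphere $|\mathbf c|=M$. So $\mathcal A$ is a bounded, open, symmetric neighborhood of $0$ in $\R^n$. Its boundary lies in $\mathcal G\setminus\mathcal A$, so $1\le k\le n$ on $\partial\mathcal A$.

Suppose that $k\le n-1$ on $\partial\mathcal A$, and let
$$\Sigma_j^\pm=\{\mathbf c\in\partial\mathcal A:\ k=j,\ e_1=\pm1\}.$$
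Since $f$ is odd, $\Sigma_j^-=-\Sigma_j^+$. Neither set meets the closure of the other: apply Proposition \ref{p31} to a convergent sequence together with its limit. For $1\le j\le n-1$ define
$$\Xi_j(\mathbf c)=\dist(\mathbf c,\Sigma_j^-)-\dist(\mathbf c,\Sigma_j^+),$$
with $\Xi_j=0$ if these sets are empty. Then $\Xi:\partial\mathcal A\to\R^{n-1}$ is odd, continuous and nowhere zero. But by the Borsuk--Ulam theorem, an odd continuous map from the boundary of a bounded symmetric neighborhood of $0$ in $\R^n$ into $\R^{n-1}$ has a zero. Hence $k(\mathbf c)=n$ for some $\mathbf c\in\partial\mathcal A$. \qed

\appendix
\section{Some elementary lemmas}

\begin{lem}\label{A1}
For $\tau\ge\tau_*$ and $z\in\R$ the following hold.

(i) $|\beta-\alpha|\le C\tau^{-\gamma}$ and $|\beta'|\le C\tau^{-1-\gamma}$.

(ii) $|g|\le C|z|^{\frac{p+1}2}$ if $|z|\le1$. For all $z$, $|g|\le C(1+G)$ and $zg\ge\frac{p+3}2G-Ce^{-2\tau}z^2$.

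(iii) $|G_\tau|\le C\min\big(\tau^{-\gamma},\ \tau^{-1-\gamma}\ln(2+|z|)\big)(z^2+G)$.

(iv) $|\partial_z(g-f_0)|\le C_M\tau^{-\gamma}$ if $|z|\le M$.
\end{lem}

\begin{proof}
By \eqref{H}, $|\ln L(u)|\le C\ln^{1-\gamma}(2+|u|)$, and $f(u)/u$ increases to infinity for large $u$. So $\psi$ is well defined, $\ln\psi\sim\alpha\tau$ and $\beta=2/(p-1+\omega(\psi))$. This gives (i). Next,
$$g=f_0(z)\frac{L(\psi z)}{L(\psi)},\qquad g_\tau=\beta g\,\big(\omega(\psi z)-\omega(\psi)\big),\qquad g_z=|z|^{p-1}\frac{L(\psi z)}{L(\psi)}\big(p+\omega(\psi z)\big).$$
If $|z|\ge\psi^{-1/2}$, integrating \eqref{H} between $\psi$ and $\psi|z|$ gives
$$\Big|\ln\frac{L(\psi z)}{L(\psi)}\Big|\le C\tau^{-\gamma}\big|\ln|z|\big|,\qquad|\omega(\psi z)-\omega(\psi)|\le C\min\big(\tau^{-\gamma},\ \tau^{-1-\gamma}\big|\ln|z|\big|\big).$$
If $|z|\le\psi^{-1/2}$, then $|z|^{(p-1)/2}L(\psi z)/L(\psi)\le Ce^{-c\tau}$, and $\omega$ is bounded. These estimates give (iv) and the first bound in (ii). They also give $|g_\tau|\le C\tau^{-1-\gamma}|z|$ for $|z|\le1$, and $|g_\tau|\le C|g|\min(\tau^{-\gamma},\tau^{-1-\gamma}\ln|z|)$ for $|z|\ge1$. Integration in $z$ yields (iii).

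Finally, $G=e^{-2\tau}\psi^{-2}F(\psi z)$ and $zg=e^{-2\tau}\psi^{-2}\,\psi z\,f(\psi z)$. The rest of (ii) follows, because $uf(u)/F(u)\to p+1$ at infinity and $F(u)\le Cu^2$ on bounded sets.
\end{proof}

Item (i) of the next lemma is a classical concentration-compactness statement \cite{Li}.

\begin{lem}\label{A2}
Let $(v_n)$ be bounded in $H^1$.

(i) If $R(v_n)\to0$ in $H^{-1}$, then along a subsequence $v_n-S_n\to0$ in $H^1$, for some $k\ge0$ and some $k$-solitons $S_n$ with $J\to0$.

(ii) Let $S_n$ be $k$-solitons with $J\to0$, and let $a_n\ge0$. If $\|v_n-S_n\|_{L^\infty}\to0$ and $E_0(v_n)+a_n\to kE_*$, then $\|v_n-S_n\|_{H^1}+a_n\to0$.
\end{lem}

\begin{proof}
(i) If $\|v_n\|_{L^\infty}\to0$, testing $R(v_n)$ with $v_n$ gives $v_n\to0$ in $H^1$. Otherwise, suitable translates of a subsequence converge weakly and locally uniformly to a nonzero solution of $R=0$, which we may take to be $\pm Q$. Subtract this soliton from $v_n$. The difference still satisfies $R\to0$, because $|f_0(a+b)-f_0(a)-f_0(b)|\le K\min(|a|,|b|)$ on bounded sets. Its squared norm is smaller by $\|Q\|_{H^1}^2+o(1)$. So the procedure stops after finitely many steps. The centers separate, since each remainder tends weakly to zero around the earlier centers.

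(ii) The difference $v_n-S_n$ tends to $0$ in $L^{p+1}$, and
$$\langle v_n-S_n,S_n\rangle_{H^1}=\int(v_n-S_n)\sum_ie_iQ_i^p\to0 .$$
Hence $E_0(v_n)=kE_*+\frac12\|v_n-S_n\|_{H^1}^2+o(1)$, and the claim follows.
\end{proof}

\begin{lem}\label{A3}
Fix $\frac12<\theta<\min(1,\frac{p+1}4)$ and $k\ge1$. Let $v=S+\varepsilon$, where $S$ is a $k$-soliton, $\langle\varepsilon,Q_i'\rangle=0$ for all $i$, and $\|\varepsilon\|_{H^1}+J$ is small enough. Then $\int Q_iQ_j\le CJ^\theta$ for $i\ne j$, and
\begin{gather}
\|\varepsilon\|_{H^1}\le C\big(\|R(v)\|_{-1}+J^\theta\big),\label{coer}\\
\langle R(v),e_iQ_i'\rangle=2\alpha^2A^2(e_ie_{i+1}b_i-e_{i-1}e_ib_{i-1})+O\big(\|R(v)\|_{-1}^2+J^{2\theta}\big).\label{proj}
\end{gather}
\end{lem}

\begin{proof}
Let $\Omega_j$ be the set of points whose nearest center is $\zeta_j$. On $\Omega_j$ put $\hat Q=Q_j$, $\check Q=\sum_{l\ne j}Q_l$ and $d=|\xi-\zeta_j|$. Then $\hat Q$ is comparable to $e^{-\alpha d}$, and $\check Q\le C\min(Je^{\alpha d},e^{-\alpha d})$. Hence $\check Q\le CJ^\sigma e^{(2\sigma-1)\alpha d}$ for every $\sigma\in[0,1]$. Taking $\sigma=\theta$, and $\sigma=2\theta/p$ for the last term, we get
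\begin{equation}\label{inter}
\int\hat Q\check Q+\|\hat Q^{p-1}\check Q\|\le CJ^\theta,\qquad\int\big(\hat Q^{p-1}\check Q^2+\hat Q\check Q^p\big)\le CJ^{2\theta}.
\end{equation}
In particular $\int Q_iQ_j\le CJ^\theta$. Now write
$$R(v)=(\alpha^2-\partial_\xi^2-V)\varepsilon-\mathcal I,\qquad V=\int_0^1f_0'(S+\sigma\varepsilon)\,d\sigma,\qquad\mathcal I=f_0(S)-\sum_je_jQ_j^p .$$
Since $\check Q\le k\hat Q$, we have $|\mathcal I|\le C\hat Q^{p-1}\check Q$, so $\|\mathcal I\|\le CJ^\theta$.

\smallskip
\noindent\emph{Proof of \eqref{coer}.} It suffices to show that $\|\varepsilon\|_{H^1}\le C\|(\alpha^2-\partial_\xi^2-V)\varepsilon\|_{-1}$. If this fails, normalization gives a sequence of unit vectors $\varepsilon_n\in H^1$ satisfying the orthogonality conditions, with
$$(\alpha^2-\partial_\xi^2-V_n)\varepsilon_n\to0\ \text{ in }H^{-1},\qquad\Big\|V_n-p\sum_iQ_i^{p-1}\Big\|_{L^\infty}\to0,\qquad J\to0 .$$
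Any weak limit of $\varepsilon_n(\cdot+\zeta_i)$ is an $H^1$ solution of $(\alpha^2-\partial_\xi^2-pQ^{p-1})\varepsilon=0$. Its Wronskian with $Q'$ vanishes, so it is a multiple of $Q'$, and it is zero by orthogonality. Thus $\int V_n\varepsilon_n^2\to0$. Testing with $\varepsilon_n$ gives $\|\varepsilon_n\|_{H^1}\to0$, a contradiction.

\smallskip
\noindent\emph{Proof of \eqref{proj}.} Since $(\alpha^2-\partial_\xi^2)Q_i'=pQ_i^{p-1}Q_i'$,
$$\langle R(v),Q_i'\rangle=\langle(pQ_i^{p-1}-V)\varepsilon,Q_i'\rangle-\langle\mathcal I,Q_i'\rangle .$$
We have $|Q_i'|\le\alpha Q_i$ and
$$|V-pQ_i^{p-1}|\,Q_i\le C\big(|\varepsilon|+\hat Q^{p-1}\check Q\big).$$
This is clear where $|\varepsilon|\ge\hat Q$. Where $|\varepsilon|\le\hat Q$, it follows outside $\Omega_i$ from $Q_i\le\check Q$, and in $\Omega_i$ from the inequality $\big||1+z|^{p-1}-1\big|\le C|z|$ for $|z|\le k+1$. By \eqref{coer} and \eqref{inter}, the first term is $O(\|R(v)\|_{-1}^2+J^{2\theta})$.

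On $\Omega_i$ we have
$$\mathcal I=pQ_i^{p-1}\sum_{j\ne i}e_jQ_j+O\big(\hat Q^{p-2}\check Q^2+\check Q^p\big).$$
Outside $\Omega_i$ we have $|\mathcal IQ_i'|\le C\hat Q^{p-1}\check Q^2$ and $Q_i^pQ_j\le\hat Q\check Q^p$. So, by \eqref{inter},
$$\langle\mathcal I,Q_i'\rangle=\sum_{j\ne i}e_j\int(Q_i^p)'Q_j+O(J^{2\theta}).$$
Finally, $Q(\xi-\ell)=Ae^{\alpha(\xi-\ell)}+O(e^{(\alpha+1)(\xi-\ell)})$ on $\R$, and $Q^p\le Ce^{-(\alpha+2)|\xi|}$. Also $\int Q^pe^{\alpha\xi}=\int(\alpha^2Q-Q'')e^{\alpha\xi}=2\alpha A$. Hence, for $\ell>0$,
$$\int(Q^p)'\,Q(\cdot\mp\ell)=\mp2\alpha^2A^2e^{-\alpha\ell}+O(e^{-(\alpha+1)\ell}).$$
The error is $O(J^{(p+1)/2})$, and non-adjacent solitons contribute $O(J^2)$. This proves \eqref{proj}.
\end{proof}

\end{document}
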